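\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\DoF}{\mathsf{DoF}}
\newcommand{\CSIT}{\mathsf{CSIT}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\done}{\hfill$\blacksquare$}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\sloppy
\title{The Symmetric Degrees-of-Freedom of the $K$-user MISO Broadcast Channel with Hybrid CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multiple-input single-output (MISO) broadcast channel (BC) is studied in which the channel state information at the transmitter ($\CSIT$) is instantaneous for $p$ users, delayed for $m$ users and absent for $\nu$ users. With at least $p+m$ transmit antennas, we prove that the largest number of degrees of freedom ($\DoF$) that every user can receive simultaneously is
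\[
\Big(\nu+1+\tfrac12+\cdots+\tfrac1m+1-\big(\tfrac{m}{m+1}\big)^{p}\Big)^{-1}.
\]
This extends the Maddah-Ali--Tse formula to all $3^K$ hybrid configurations, for every number $K$ of users and with no restriction to linear codes. More generally, we determine the $\DoF$ region on a full-dimensional cone, which contains every tuple in which no instantaneous user asks for more than any delayed user. We also give an outer bound on the whole region and prove that each of its inequalities is a facet of the true region. The optimal scheme treats the delayed users as one virtual multi-antenna receiver, and then forwards their observations at no cost in time.
\end{abstract}

\section{Introduction}

Maddah-Ali and Tse \cite{MAT} found the exact value of delayed $\CSIT$ in a MISO BC with $K$ antennas and $K$ users. Each user can receive $1/H_K$ $\DoF$, where $H_K=1+\frac12+\cdots+\frac1K$. In the hybrid $\CSIT$ model the users differ in their feedback, which may be perfect and instantaneous ($\mathsf P$), delayed ($\mathsf D$) or absent ($\mathsf N$). The basic question for this model is what replaces the harmonic number $H_K$.

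The two-user $\mathsf{PD}$ channel has sum $\DoF$ $3/2$ \cite{MJS}. Larger networks were considered in \cite{MV,RHC}. For three users and three antennas, Amuru, Tandon and Shamai \cite{ATS} achieved sum $\DoF$ $9/5$ for $\mathsf{PDD}$ and $9/4$ for $\mathsf{PPD}$, and raised the problem of more than three users. Lashgari, Tandon and Avestimehr \cite{LTA} then found all three-user regions for linear codes. For linear codes and general $K$, they obtained the sum $\DoF$ exactly when a single user is delayed, and within $1/2$ when instantaneous users outnumber delayed ones. Davoodi and Jafar \cite{DJ} settled the $\mathsf{PN}$ channel for arbitrary codes. The $K$-user result of \cite{QMAT} combines current and delayed $\CSIT$, but gives all users the same quality of feedback.

In this paper we determine the symmetric, or max-min fair, $\DoF$ of every hybrid configuration. Suppose that $p$ users are instantaneous and $m$ are delayed, and let $T$ be the number of slots needed per symbol delivered to every user. The degraded-channel bound,\footnote{We mean the bound that gives each instantaneous user the weight $1/(p+m)$, which yields the value $7/3$ quoted in \cite{ATS,LTA}. Theorem~1 of the preprint \cite{MV} states the weights $1/(m+1),\ldots,1/(m+p)$. These are too large when $p\ge2$, as the achievable point $(1,1,\frac14)$ of \cite{ATS} already shows.} the scheme of \cite{MAT} and time sharing with zero-forcing give
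\[
H_m+\frac{p}{p+m}\ \le\ T\ \le\ \min\{H_{p+m},\,H_m+1\}.
\]
We show that $T=H_m+1-(\frac{m}{m+1})^p$. This lies strictly between the two bounds whenever $p\ge2$ and $m\ge1$.

The difficult case has several users of each kind. Interference from many zero-forced streams then appears to need alignment at many delayed users at once. Our scheme aligns it only in the \emph{pooled} observations of the delayed users. The instantaneous users must later be told some of these observations. They receive them during the first phase of the Maddah-Ali--Tse (MAT) scheme, where an observation of user $j$ can be added to a slot of user $j$ without harming anyone.

\section{System Model}

The transmitter has $M$ antennas, and user $k\in\{1,\ldots,K\}$ receives
\begin{equation}
y_k(t)=\mathbf h_k(t)\mathbf x(t)+z_k(t),\qquad \E\|\mathbf x(t)\|^2\le\rho .
\end{equation}
The noises are i.i.d.\ $\mathcal{CN}(0,1)$. The channel vectors are i.i.d.\ over users and time, have a density on $\mathbb C^M$, and satisfy $\E\|\mathbf h\|^2\le M$. We assume that for some constant $B$ and every unit vector $\mathbf e$, the density of $\mathbf h\mathbf e$ is at most $B$. Rayleigh fading is an example. The uniform messages $W_k$, the channels and the noises are mutually independent. Every receiver knows the collection $\cH$ of all channels.

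The users are partitioned into sets $\cP,\cD,\cN$ of sizes $p,m,\nu$. The input $\mathbf x(t)$ is an arbitrary function of the messages, the channels of $\cP$ up to time $t$, and the channels of $\cD$ up to time $t-1$. Throughout, $M\ge p+m$.

Achievable rates are defined as usual, by vanishing error probability. The $\DoF$ region $\mathbb D$ is the closure of the set of tuples $d_k=\lim_{\rho\to\infty}R_k(\rho)/\log\rho$ with achievable rates $R_k(\rho)$. It is convex by time sharing. The symmetric $\DoF$ is
\[
\DoF_{\rm sym}=\max\{d:(d,\ldots,d)\in\mathbb D\}.
\]
We write $d_{\cN}=\sum_{k\in\cN}d_k$ and $\gamma=m/(m+1)$, with $H_0=0$ and $0^0=1$. Logarithms are natural.

\section{Main Results}

\begin{Theo}\label{thm:sym}
For every hybrid $\CSIT$ configuration,
\begin{equation}
\DoF_{\rm sym}=\frac{1}{\nu+H_m+1-\gamma^{\,p}} .
\end{equation}
\end{Theo}

The second theorem allows unequal demands. Given a nonnegative tuple, let $a_1\ge\cdots\ge a_p$ be its entries on $\cP$ and $b_1\ge\cdots\ge b_m$ its entries on $\cD$. Put $a_{p+1}=b_{m+1}=0$.

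\begin{Theo}\label{thm:cone}
Let $m\ge1$, and consider a tuple with
\begin{equation}\label{eq:cone}
\sum_{\ell=1}^p(a_\ell-a_{\ell+1})\min\Big\{\frac1{m+1},\gamma^{\ell}\Big\}\le\frac{b_m}{m}.
\end{equation}
This holds in particular if $a_1\le(1+\frac1m)b_m$. The tuple belongs to $\mathbb D$ if and only if
\begin{equation}\label{eq:time}
d_{\cN}+\sum_{j=1}^m\frac{b_j}{j}+\sum_{i=1}^p\frac{\gamma^{\,i-1}}{m+1}\,a_i\le1 .
\end{equation}
\end{Theo}

The third theorem concerns the whole region. For an ordering $\pi=(\pi_1,\ldots,\pi_{p+m})$ of $\cP\cup\cD$, define
\[
S_k=\cD\cap\{\pi_1,\ldots,\pi_k\},\quad \sigma_k=|S_k|,\quad
\lambda_k=\prod_{i=1}^{k-1}\frac{\sigma_i}{\sigma_i+1}.
\]

\begin{Theo}\label{thm:facet}
For every ordering $\pi$, all points of $\mathbb D$ satisfy
\begin{equation}\label{eq:outer}
d_{\cN}+\sum_{k=1}^{p+m}\lambda_k\,d_{\pi_k}\le1 .
\end{equation}
Each of these inequalities defines a facet: the points of $\mathbb D$ that meet it with equality form a set of dimension $K-1$.
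\end{Theo}

Placing $\cD$ before $\cP$, each in decreasing order of demand, turns \eqref{eq:outer} into \eqref{eq:time}. This gives the converse part of Theorem~\ref{thm:cone}. Equal demands satisfy \eqref{eq:cone}, and $\sum_{i\le p}\gamma^{i-1}/(m+1)=1-\gamma^p$, so Theorem~\ref{thm:sym} follows for $m\ge1$. For $m=0$ it follows from \eqref{eq:outer}, zero-forcing and time sharing. It remains to prove achievability in Theorems~\ref{thm:cone} and~\ref{thm:facet} (Section~\ref{sec:ach}) and the bound \eqref{eq:outer} (Section~\ref{sec:conv}).

\begin{remark}
Let $\nu=0$. Theorem~\ref{thm:sym} shows that instantaneous feedback improves on $1/H_K$ exactly when at least two users supply it. If $m=K^{\beta+o(1)}$ with $0<\beta\le1$, then $\DoF_{\rm sym}\sim1/(\beta\log K)$. Thus upgrading even $99\%$ of the users to instantaneous feedback leaves the leading term unchanged.
\end{remark}

\begin{remark}
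Condition \eqref{eq:cone} plays the role of Wang's one-sided fairness for erasure channels \cite{Wang}. It becomes weaker as $p$ grows. If all instantaneous users ask for $a$ and all delayed users for $b$, it allows $a/b$ to be as large as $(1+\frac1m)^p/m$.
\end{remark}

\begin{remark}
The sum $\DoF$ values below, proved for linear codes in \cite{LTA}, follow for all codes. Let $m=1$ and take a tuple satisfying all of \eqref{eq:outer}. Raise $b_1$ until \eqref{eq:time} is tight. Then \eqref{eq:cone} reads $a_1+d_{\cN}\le1$, which is one of the bounds \eqref{eq:outer}. So \eqref{eq:outer} is the whole region, and the sum $\DoF$ is $p+2^{-p}$. For $\mathsf{PDD}$, \eqref{eq:outer} gives $d_1\le1$ and $d_1+\frac54(d_2+d_3)\le2$. Hence the values $9/4$ and $9/5$ of \cite{ATS} are optimal.
\end{remark}

\section{Achievability Proofs}\label{sec:ach}

\subsection{Linear schemes and a normal form}

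A \emph{form} is a linear combination of information symbols whose coefficients may depend on the channels. All our schemes transmit forms over a finite number $T$ of slots, and we describe them without noise. The transmitter can compute every past noiseless observation of the users in $\cP\cup\cD$.

If each user $k$ almost surely recovers its $n_k$ symbols by linear operations, then $(n_k/T)_k\in\mathbb D$. To see this, take the symbols uniform on a disc of radius $(\rho/\sum_k n_k)^{1/2}$, and scale each precoding matrix to have norm at most one. The receivers undo the scaling. User $k$ obtains its symbols plus Gaussian noise whose covariance depends on $\cH$ but not on $\rho$. Given $\cH$, its mutual information is nonnegative and at least $n_k\log\rho-C(\cH)$, with $C(\cH)$ finite. Fatou's lemma and coding over independent repetitions give the claim.

In each slot, the channel matrix $\mathbf H_{\cP}$ of the instantaneous users has rank $p$. The transmitter can therefore choose an $M\times(p+m)$ matrix $\Phi$ of full column rank, depending only on $\mathbf H_{\cP}$, with $\mathbf H_{\cP}\Phi=[I_p\ \ 0]$. It sends $\mathbf x=\Phi\binom{\mathbf v}{\mathbf u}$ with $\mathbf v\in\mathbb C^p$ and $\mathbf u\in\mathbb C^m$. Index the instantaneous users by $1,\ldots,p$ and, separately, the delayed users by $1,\ldots,m$. The outputs are
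\begin{equation}\label{eq:normal}
\mathbf y_{\cP}=\mathbf v,\qquad \mathbf y_{\cD}=C\mathbf v+G\mathbf u ,
\end{equation}
where $[C\ \,G]=\mathbf H_{\cD}\Phi$ has a density and is independent of the past. Hence, for any fixed matrix $E$ of full column rank, all square submatrices of $[C\ \,G]E$ are almost surely invertible. We write $c_{ji}$ for the entries of $C$ and $\mathbf g_j$ for the rows of $G$.

We use the following result of \cite[Theorem~1 and Section~III]{MAT}. Consider $\ell$ delayed users and $\ell$ inputs, with i.i.d.\ channel matrices that have a density. For every multiple $N$ of a suitable integer, a linear scheme delivers $N$ symbols to each user in $NH_\ell$ slots. Its first phase has $N/\ell$ slots for each user. Each of these slots carries $\ell$ new symbols of that user, one on each input.

\subsection{Example: $18/37$ $\DoF$ per user for $\mathsf{PPDD}$}

We label five slots by $00,01,02,10,20$.

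\noindent$\bullet$ In slot $00$, three new symbols are sent for each instantaneous user, who reads one of them. Delayed user $j$ sees $A_j+B_j$, where $A_j$ involves only the symbols of the first instantaneous user and $B_j$ only those of the second.

\noindent$\bullet$ In slot $0j$, three new symbols are sent for the first instantaneous user, and the second receives $B_j$. Each delayed user sees a form $A'+cB_j$. Subtracting $c(A_j+B_j)$ from it leaves a form in the first user's symbols alone.

\noindent$\bullet$ In slot $j0$ the roles are exchanged.

The first instantaneous user now has five equations in its nine symbols. The other four can be computed from what the two delayed users saw in slots $00,01,02$. The second user is in the same position. After two runs, each instantaneous user needs six observations from each delayed user.

The MAT scheme gives $18$ symbols to each delayed user in $27$ slots, and nine of these slots serve user $j$ alone. Lemma~\ref{lem:relay} below shows that they can also carry the six observations of user $j$. Thus all four users receive $18$ symbols in $10+27=37$ slots.

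\subsection{Theorem~\ref{thm:cone}: the general scheme}

\underline{Stage 1 -- alignment in the pooled observations.}
For $m=1$, this stage follows the idea of the $\mathsf{PPD}$ scheme of \cite{ATS} and its extension in \cite{LTA}. For $m>1$, the cancellations below combine observations of different users, and no delayed user is asked to perform them.

\begin{Lem}\label{lem:cube}
Fix $\ell$ instantaneous users with $(m+1)^\ell$ symbols each. There is a transmission of $(m+1)^\ell-m^\ell$ slots after which each of them can decode, once it is given
\[
\min\{(m+1)^{\ell-1},\,m^\ell\}
\]
forms from each delayed user $j$. These forms are linear combinations of the observations of user $j$.
\end{Lem}

\textit{Proof:} Call the users $1,\ldots,\ell$, and set $v_i=0$ for the other instantaneous users. For a word $w\in\{0,1,\ldots,m\}^\ell$, let $F(w)=\{i:w_i=0\}$. We use one slot for each word with $F(w)\ne\emptyset$, in order of decreasing $|F(w)|$. For $k\notin F(w)$, let $w^k$ be $w$ with its $k$th letter replaced by $0$. Slot $w^k$ comes before slot $w$.

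We define the inputs recursively, together with forms $\alpha_{j,i}(w)$ for $j\le m$ and $i\in F(w)$. The form $\alpha_{j,i}(w)$ will involve only the symbols of user $i$. In slot $w$:

\noindent$\bullet$ Each $i\in F(w)$ uses $m+1$ new symbols, a scalar $v_i(w)$ and a vector $\mathbf u^i(w)\in\mathbb C^m$. The input $\mathbf u$ is $\sum_{i\in F(w)}\mathbf u^i(w)$.

\noindent$\bullet$ Each $k\notin F(w)$ is sent $v_k(w)=\alpha_{w_k,k}(w^k)$.

\noindent After the slot, the transmitter computes
\begin{align}\label{eq:alpha}
\alpha_{j,i}(w)={}&c_{ji}(w)v_i(w)+\mathbf g_j(w)\mathbf u^i(w)\nonumber\\
&-\sum_{k\notin F(w)}c_{jk}(w)\,\alpha_{w_k,i}(w^k).
\end{align}
Since $i\in F(w^k)$, all terms are defined, and all involve only user $i$. These forms are transmitted only in later slots, so delayed $\CSIT$ suffices.

From the observations $y_j(w)$ of the delayed users, define
\begin{equation}\label{eq:r}
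r_j(w)=y_j(w)-\sum_{k\notin F(w)}c_{jk}(w)\,r_{w_k}(w^k).
\end{equation}
By induction, $r_j(w)$ is a combination of observations made in slots $w'$ with $F(w')\supseteq F(w)$. We claim that
\begin{equation}\label{eq:clean}
r_j(w)=\sum_{i\in F(w)}\alpha_{j,i}(w).
\end{equation}
Assume this for all earlier slots. For $k\notin F(w)$ we have $F(w^k)=F(w)\cup\{k\}$, so
\[
r_{w_k}(w^k)=v_k(w)+\sum_{i\in F(w)}\alpha_{w_k,i}(w^k).
\]
Substitute this and \eqref{eq:normal} into \eqref{eq:r}. Every term $c_{jk}(w)v_k(w)$ with $k\notin F(w)$ cancels. What remains is the sum of \eqref{eq:alpha} over $i\in F(w)$, which proves \eqref{eq:clean}.

Now fix a user $i$. Its symbols are introduced in the $(m+1)^{\ell-1}$ slots of $\Omega_i=\{w:w_i=0\}$, where it reads $v_i(w)$ directly. Suppose it also knows $\alpha_{j,i}(w)$ for all $j$ and all $w\in\Omega_i$. The words $w^k$ in \eqref{eq:alpha} also lie in $\Omega_i$, so it obtains $G(w)\mathbf u^i(w)$, and hence all its symbols. There are two cases for $w\in\Omega_i$.

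If $|F(w)|\ge2$, replacing the $i$th letter of $w$ by $j$ gives a word that still contains a zero. In that slot, user $i$ receives $\alpha_{j,i}(w)$.

If $F(w)=\{i\}$, then $\alpha_{j,i}(w)=r_j(w)$ by \eqref{eq:clean}. There are $m^\ell$ such forms. Each is a combination of observations of the delayed users in the slots of $\Omega_i$. It therefore suffices to give user $i$ the $(m+1)^{\ell-1}$ observations of each delayed user in these slots. Alternatively, write each missing form as a sum of $m$ parts, one for each delayed user, and give user $i$ the $m^\ell$ parts belonging to each. \done

\smallskip
\underline{Stage 2 -- forwarding inside the MAT scheme.}

\begin{Lem}\label{lem:relay}
Let $N$ be admissible for the $m$-user MAT scheme. For each pair $(i,j)\in\cP\times\cD$, fix at most $N/m$ forms known to user $j$ and to the transmitter. In $NH_m$ slots, one can deliver $N$ new symbols to every delayed user and, for every pair $(i,j)$, the chosen forms to user $i$.
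\end{Lem}

\textit{Proof:} Run the MAT scheme on the inputs $\mathbf u$ of \eqref{eq:normal}. In each of the $N/m$ first-phase slots of user $j$, let $v_i$ be the next form of the pair $(i,j)$, or zero if none is left. Do this for all $i\in\cP$ simultaneously. Each user $i$ receives its form without interference. The delayed users receive
\[
C\mathbf v+G\mathbf u=G\tilde{\mathbf u},\qquad \tilde{\mathbf u}=\mathbf u+G^{-1}C\mathbf v .
\]
These are exactly the observations of the MAT scheme in which the symbols of user $j$ are $\tilde{\mathbf u}$. The transmitter knows $\tilde{\mathbf u}$ once the slot is over. It runs the later phases with these symbols and with $\mathbf v=0$, so user $j$ recovers $\tilde{\mathbf u}$. User $j$ knows all entries of $\mathbf v$ in its own slots, and therefore recovers $\mathbf u$. \done

\smallskip
\underline{Counting the slots.}
For a fixed order of the demands, \eqref{eq:cone} and \eqref{eq:time} define a rational polytope. Since $\mathbb D$ is closed, it suffices to treat rational tuples. Take a sufficiently divisible integer $N$. We deliver $Nd_k$ symbols to each user $k$.

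For each $\ell\le p$, apply Lemma~\ref{lem:cube} to the $\ell$ instantaneous users with the largest demands, and repeat it $N(a_\ell-a_{\ell+1})/(m+1)^\ell$ times. The number of slots is
\[
N\sum_{\ell=1}^p(a_\ell-a_{\ell+1})(1-\gamma^\ell)=N\sum_{i=1}^p\frac{\gamma^{\,i-1}}{m+1}a_i .
\]
For each pair $(i,j)$, the number of forms to be forwarded is at most $N$ times the left side of \eqref{eq:cone}, and hence at most $Nb_m/m$. Lemma~\ref{lem:relay} forwards them while delivering $Nb_m$ symbols to each delayed user.

Next, for each $\ell<m$, use the MAT scheme to give $N(b_\ell-b_{\ell+1})$ symbols to each of the $\ell$ delayed users with the largest demands. Together with Stage~2, this takes
\[
N\sum_{\ell=1}^m(b_\ell-b_{\ell+1})H_\ell=N\sum_{j=1}^m\frac{b_j}{j}
\]
slots. Finally, serve $\cN$ one symbol at a time, in $Nd_{\cN}$ slots. By \eqref{eq:time} the total is at most $N$, which proves achievability in Theorem~\ref{thm:cone}. \done

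\subsection{Theorem~\ref{thm:facet}: every inequality is a facet}

We add the users one at a time, in the reverse of the order $\pi$. Let $S\subseteq\cD$ and let $Q\subseteq(\cP\cup\cD)\setminus S$ be nonempty. An \emph{$(S,Q)$-scheme} is a linear scheme on \eqref{eq:normal} with the following properties. Only the users in $Q$ have symbols, and each has at least one. The inputs $v_i$ vanish for $i\in\cP\setminus Q$. Each user in $Q$ can decode from its own observations together with those of $S$. An $(\emptyset,Q)$-scheme is an ordinary scheme.

Put $s=|S|$. An \emph{$S$-slot} carries $s+1$ forms $f_0,\ldots,f_s$ as follows. Set $v_i=f_0$ for each instantaneous user being served, set $(u_1,\ldots,u_s)=(f_1,\ldots,f_s)$, and set $u_{s+1}=f_0$ if $s<m$. All other inputs are zero.

Any served user outside $S$ recovers all $s+1$ forms with the help of the observations of $S$. An instantaneous user reads $f_0$ and inverts an $s\times s$ submatrix of $G$. If the user is delayed, then $s<m$, and the map from the forms to the inputs has full column rank. The resulting $(s+1)\times(s+1)$ system is invertible by the property stated after \eqref{eq:normal}.

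\begin{Lem}\label{lem:add}
Let $s=|S|$ and let $T$ be a multiple of $s+1$.

(a) Let $j\in\cD\setminus S$. An $(S\cup\{j\},Q)$-scheme with $T$ slots yields an $(S,Q\cup\{j\})$-scheme with $T'$ slots, where $(s+1)T'=n_j+(s+1)T$.

(b) Let $i\in\cP\setminus Q$. An $(S,Q)$-scheme with $T$ slots yields an $(S,Q\cup\{i\})$-scheme with $T'$ slots, where $(s+1)T'=n_i+sT$.

In both cases the users in $Q$ keep their numbers of symbols.
\end{Lem}

\textit{Proof:} (a) Run the given scheme and split the $T$ observations of user $j$ into groups of $s+1$. For each $k\in Q$ and each group $e_0,\ldots,e_s$, do the following. Use $s+1$ $(S\cup\{j\})$-slots, each carrying $s+2$ new symbols of user $j$. Let $\beta_0,\ldots,\beta_s$ be the observations of user $k$ in these slots. Then send $\beta_0+e_0,\ldots,\beta_s+e_s$ in one $S$-slot.

With the help of $S$, users $k$ and $j$ both recover these sums. User $k$ thus learns $e_0,\ldots,e_s$. After all groups, it has every observation that it needs to decode. User $j$ learns $\beta_0,\ldots,\beta_s$. It then holds the observations of $S\cup\{j,k\}$ in the slots carrying its symbols, and decodes them. Each round takes $s+2$ slots and delivers $(s+1)(s+2)$ symbols to user $j$. Hence $n_j=(s+1)(T'-T)$.

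(b) In each of the $T$ slots, let $v_i$ be a new symbol of user $i$, and add a vector $\mathbf u^i$ of $m$ further new symbols to $\mathbf u$. The forms of the given scheme are left unchanged. The other instantaneous users are not affected. The delayed users see the additional term $(c_{ji})_{j}\,v_i+G\mathbf u^i$, which consists of $m$ forms.

Send all these $mT$ forms in $mT/(s+1)$ further $S$-slots. Each user in $Q$ recovers them, removes them from the observations it uses, and decodes as before. User $i$ knows $v_i$ and inverts $G$ to find $\mathbf u^i$. Thus $n_i=(m+1)T$ and $(s+1)T'=(s+1)T+mT=n_i+sT$. \done

Fix $\pi$ and $1\le r\le p+m$, and put $S_0=\emptyset$, $\sigma_0=0$. One $S_{r-1}$-slot carrying new symbols of $\pi_r$ is an $(S_{r-1},\{\pi_r\})$-scheme. Apply Lemma~\ref{lem:add} to $\pi_{r-1},\ldots,\pi_1$ in turn, repeating the construction so far whenever divisibility requires it. This gives $(S_{k-1},\{\pi_k,\ldots,\pi_r\})$-schemes with $T_k$ slots, where $T_{r+1}=0$ and
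\[
(\sigma_{k-1}+1)T_k=n_{\pi_k}+\sigma_kT_{k+1},\qquad 1\le k\le r .
\]
Multiply by $\lambda_k$ and sum over $k$. Since $\lambda_k\sigma_k=\lambda_{k+1}(\sigma_k+1)$, the sum telescopes to $T_1=\sum_{k\le r}\lambda_kn_{\pi_k}$.

The last scheme has $S_0=\emptyset$. It therefore gives a point of $\mathbb D$ that meets \eqref{eq:outer} with equality and has support exactly $\{\pi_1,\ldots,\pi_r\}$. The unit vectors of the users in $\cN$ also lie in $\mathbb D$ and give equality. Letting $r$ vary, we have $K$ linearly independent points of $\mathbb D$ on the hyperplane. Their convex hull has dimension $K-1$. \done

\section{Converse Proof}\label{sec:conv}

The proof of \eqref{eq:outer} interleaves the degraded-channel argument of \cite{MAT} with an entropic version of the interference decomposition bound of \cite{LTA}. Arbitrary codes are handled by the aligned image set inequality of Davoodi and Jafar \cite{DJ}. We include a direct proof of that inequality for our fading model. As in \cite{DJ}, it compares the input with a second possible input.

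\begin{Lem}\label{lem:ais}
Let $X=(\mathbf x(t))_{t\le n}$ and $U$ be jointly distributed, with $\E\|\mathbf x(t)\|^2\le\rho$ and $\rho\ge e$. Let $\mathbf f(t)$ be row vectors determined by $U$, with $\E\|\mathbf f(t)\|^2\le M$. Let $\mathbf h(t)$ be i.i.d.\ channel vectors independent of $(X,U)$. Put
\[
y(t)=\mathbf f(t)\mathbf x(t)+z(t),\qquad y'(t)=\mathbf h(t)\mathbf x(t)+z'(t),
\]
with i.i.d.\ $\mathcal{CN}(0,1)$ noises independent of $(X,U,\mathbf h^n)$. Then
\[
h(y^n|U)\le h(y'^n|U,\mathbf h^n)+n\delta,
\]
where $\delta=\log\log\rho+O(1)$ depends only on $\rho$, $M$ and $B$.
\end{Lem}

\textit{Proof:} Given $U$, draw $\bar X$ from the conditional law of $X$, independently of everything else. Write $\bar\E$ for the average over $\bar X$ alone, and put
\[
\Delta_t=\mathbf x(t)-\bar{\mathbf x}(t),\qquad
\Gamma=\bar\E\prod_{t}\frac1{1+\|\Delta_t\|^2}.
\]
Let $L=-\E\log\Gamma\ge0$. We compare both entropies with $L$.

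Let $\varphi$ be the $\mathcal{CN}(0,1)$ density. The conditional density of $y'^n$ given $(U,\mathbf h^n)$, evaluated at $y'^n$, is $\bar\E\prod_t\varphi(\mathbf h(t)\Delta_t+z'(t))$. For fixed $\Delta\neq0$, the density of $\mathbf h\Delta$ is at most $B/\|\Delta\|^2$. With $c=B+1/\pi$, it follows that
\[
\E\,\varphi(\mathbf h\Delta+z')\le\min\Big\{\frac1\pi,\frac{B}{\|\Delta\|^2}\Big\}\le\frac{c}{1+\|\Delta\|^2},
\]
and the last bound also holds at $\Delta=0$. Jensen's inequality over $(\mathbf h^n,z'^n)$, with $(X,U)$ fixed, now gives
\begin{equation}\label{eq:low}
h(y'^n|U,\mathbf h^n)\ge L-n\log c .
\end{equation}

For $\eta>0$, the function $\kappa(\xi)=\frac\eta\pi(1+|\xi|^2)^{-1-\eta}$ is a density on $\mathbb C$. Hence $q(y^n|U)=\bar\E\prod_t\kappa(y(t)-\mathbf f(t)\bar{\mathbf x}(t))$ is a conditional density, and $h(y^n|U)\le-\E\log q(y^n|U)$. By Cauchy--Schwarz,
\[
1+|\mathbf f\Delta+z|^2\le(1+\|\mathbf f\|^2+|z|^2)(1+\|\Delta\|^2).
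\]
Together with the convexity of $\tau\mapsto\tau^{1+\eta}$, this yields
\[
q(y^n|U)\ge\Big(\frac\eta\pi\Big)^{n}\Gamma^{1+\eta}\prod_t\big(1+\|\mathbf f(t)\|^2+|z(t)|^2\big)^{-1-\eta}.
\]
Therefore
\begin{equation}\label{eq:up}
h(y^n|U)\le n\log\frac\pi\eta+(1+\eta)\big(L+n\log(M+2)\big).
\end{equation}
Combine \eqref{eq:low} and \eqref{eq:up}, take $\eta=1/\log\rho$, and use $h(y'^n|U,\mathbf h^n)\le n\log(\pi e(1+M\rho))$. \done

Now fix a code of length $n$, and let $W$ denote all messages. For sets $S,A$ of users, define
\begin{align*}
J(S,A)&=I(W;y_S^n\,|\,W_A,\cH)\\
&=h(y_S^n|W_A,\cH)-n|S|\log(\pi e).
\end{align*}
This quantity is nonnegative and nondecreasing in $S$.

\begin{Lem}\label{lem:ratio}
Let $A$ be any set of users.

(a) If $S\subseteq\cD$, $s=|S|$ and $k\notin S$, then
\[
sJ(S\cup\{k\},A)\le(s+1)J(S,A)+sn\delta .
\]

(b) If $j\in\cN$ and $k\ne j$, then $J(\{k\},A)\le J(\{j\},A)+n\delta$.
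\end{Lem}

\textit{Proof:} (a) For $j\in S$, let $U_{j,t}$ consist of $W_A$, $y_S^{t-1}$, the outputs $y_i(t)$ with $i\in S$ and $i<j$, and all channel vectors except $\mathbf h_j(t)$. Since user $j$ is delayed, $\mathbf h_j(t)$ is independent of $(\mathbf x(t),U_{j,t})$. Apply Lemma~\ref{lem:ais} to each single slot, with $\mathbf f=\mathbf h_k(t)$. This gives
\begin{align*}
h(y_k^n|y_S^n,W_A,\cH)&\le\sum_t h(y_k(t)|U_{j,t})\\
&\le\sum_t h(y_j(t)|U_{j,t},\mathbf h_j(t))+n\delta .
\end{align*}
Sum over $j\in S$. By the chain rule, the entropies on the right add up to $h(y_S^n|W_A,\cH)$. Subtracting $sn\log(\pi e)$ from both sides gives $s[J(S\cup\{k\},A)-J(S,A)]\le J(S,A)+sn\delta$.

(b) Let $U$ consist of $W_A$ and the channels of all users other than $j$. The sequence $\mathbf h_j^n$ is independent of $(X,U)$, so Lemma~\ref{lem:ais} applies to the whole block. \done

Write $\gtrsim$ for an inequality that holds up to $nO(\delta)+o(n)$, where $n\to\infty$ at fixed $\rho$. If $k\in S$ and $k\notin A$, Fano's inequality and the chain rule give
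\begin{equation}\label{eq:fano}
J(S,A)\gtrsim nR_k+J(S,A\cup\{k\}).
\end{equation}
Also, the Gaussian bound given $\cH$ and Jensen's inequality show that $J(\{k\},\emptyset)\le n\log((1+M)(1+\rho))$ for every $k$. Apply \eqref{eq:fano} and Lemma~\ref{lem:ratio}(b) to the users of $\cN$, one after another. If $p+m=0$, this proves \eqref{eq:outer}. Otherwise it gives
\begin{equation}\label{eq:start}
n\log\rho\gtrsim n\sum_{k\in\cN}R_k+J(\{\pi_1\},\cN).
\end{equation}

Put $A_k=\cN\cup\{\pi_1,\ldots,\pi_k\}$ and $J_k=J(S_{k-1}\cup\{\pi_k\},A_{k-1})$, with $J_{p+m+1}=0$. Since $S_k\subseteq S_{k-1}\cup\{\pi_k\}$, inequality \eqref{eq:fano} and Lemma~\ref{lem:ratio}(a) give
\[
J_k\gtrsim nR_{\pi_k}+J(S_k,A_k)\gtrsim nR_{\pi_k}+\frac{\sigma_k}{\sigma_k+1}J_{k+1}.
\]
Iterating, $J(\{\pi_1\},\cN)=J_1\gtrsim n\sum_k\lambda_kR_{\pi_k}$. Insert this into \eqref{eq:start}, divide by $n\log\rho$, and let first $n$ and then $\rho$ tend to infinity. This proves \eqref{eq:outer} and completes the proofs of Theorems~\ref{thm:sym}--\ref{thm:facet}. \done

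\section{Conclusions}

We have found the symmetric $\DoF$ of the MISO BC for any number of users and any mixture of instantaneous, delayed and absent $\CSIT$. To give one symbol to every user, the $j$th delayed user costs $1/j$ slots, the $i$th instantaneous user costs $\gamma^{i-1}/(m+1)$ slots, and a user without feedback costs one slot. The same costs describe the exact region on the cone \eqref{eq:cone}, and every other ordering of the users also gives a true facet.

We have not determined the whole region when $p\ge1$ and $m\ge2$, and it may have further facets outside \eqref{eq:cone}. In particular, the sum $\DoF$ for general $p$ and $m$ is not settled here, nor is the case $M<p+m$.

\end{document}
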